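# A short proof of the nonlinear d'Alembert comparison theorem on metric measure spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beran, Braun, Calisti, Gigli, McCann, Ohanyan, Rott and Sämann proved a sharp $p$-d'Alembert comparison theorem for Lorentz distance functions and Kantorovich potentials under the timelike measure contraction property. We give a short proof that starts from the definitions. Since causal curves may jump, any measure on curves yields test plans once the times of large density are cut out. This replaces the construction of geodesics with bounded density. The proof needs no non-branching hypothesis, no bound on the Boltzmann entropy, and neither global hyperbolicity nor local causal convexity.

## 1 Introduction

Eschenburg [10] bounded the d'Alembertian of a Lorentz distance function, away from the cut locus, on spacetimes with non-negative timelike Ricci curvature. The work of Kunzinger–Sämann [13], Cavalletti–Mondino [9] and Braun [4] gives this curvature hypothesis a meaning without any smooth structure. In that generality, Beran et al. [2] proved a weak form of the estimate which also holds across the cut locus.

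For $K=0$ their result reads as follows. Let $0\ne p,q<1$ be conjugate exponents and let $f=-\ell(\cdot,o)^q/q$. Then

$$\int \mathrm d^+\varphi(\nabla f)\,|\mathrm df|^{p-2}\,\mathrm d\mathfrak m\le N\int\varphi\,\mathrm d\mathfrak m$$

for suitable $\varphi\ge0$. In essentially non-branching spacetimes they obtain the same bound for Kantorovich potentials.

Their proof adapts Gigli's argument in positive signature [11]. It rests on:

- a limit curve theorem and a lifting theorem for causal curves of measures;
- a three-stage construction of geodesics with bounded density, after Rajala [15] and Braun [3];
- plans representing gradients and a metric Brenier–McCann theorem;
- chain and Leibniz rules for vertical derivatives;
- for general potentials, uniqueness of geodesics and existence of optimal maps.

The other proofs we know of assume more. Braun [5] obtains exact formulas by combining the calculus of [2] with localization in essentially non-branching spaces. Braun–Gigli–McCann–Ohanyan–Sämann [6] give a direct proof on smooth spacetimes. Braun–Sálamo Candal [8] streamline the argument of [2] on manifolds with a Lipschitz metric, where classical differentials are available.

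The proof below works in the full synthetic setting. From the list above it keeps only a special case of the lifting theorem, which we prove directly. We take definitions from [2], but none of its results. The outside tools are Prokhorov's theorem, the gluing of couplings and Lebesgue's theory of integration and differentiation.

### Setting and overview

Theorem 4.3 below contains [2, Theorem 5.24 and Corollary 5.25]. Theorem 4.5 contains [2, Theorem 5.28], read with two conventions that are implicit there (Remark 4.6). The time-reversed variants sketched in [2, §5.7] are not discussed. Three observations shorten the argument.

*Density bounds are unnecessary.* Weak subslopes are defined through plans of bounded compression, whereas curvature provides only an entropy inequality. Proposition 3.1 shows that the defining inequality of a weak subslope holds along every plan, outside a negligible subset of spacetime. So the geodesic provided by the curvature condition can be used as it is.

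*Continuity at the initial time is automatic.* The proof in [2] bounds the entropy from below by its tangent. We keep the remainder in this bound, and it forces the geodesic to converge in total variation as $t\downarrow0$. This replaces the hypothesis of non-branching at $0$.

*Potentials are infima.* We prove the comparison as an inequality between energies (Proposition 4.2). In this form it passes to finite minima by a telescoping sum, and then to countable infima. Transport to a general target is never needed.

Several ideas are borrowed. Transporting the density $(\varphi+\delta)^{N/(N-1)}$ comes from [11] and [2]. The case of Proposition 3.1 in which the plan is a test plan, the rules in Corollary 3.2, and the arguments of Lemmas 3.3 and 3.4 all have counterparts in [2]. Lemma 2.2 follows Lisini's dyadic scheme [14]. Ambrosio–Di Marino–Savaré [1] produce test plans in metric spaces by reparametrizing curves and averaging over time shifts; what we add is the use of jumps. Stability of superminimizers under minima and monotone limits is classical in nonlinear potential theory, see for instance [12]. A different description of weak subslopes, by relaxation, appears in [7] and is not used here.

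Section 2 treats curves, Section 3 causal functions, and Section 4 the effect of curvature.

## 2 Causal curves and plans

### 2.1 Standing assumptions

Throughout, $\mathrm M$ is a Polish space. The time separation $\ell\colon \mathrm M^2\to\{-\infty\}\cup[0,\infty)$ vanishes on the diagonal and satisfies $\ell(x,y)+\ell(y,z)\le\ell(x,z)$. We write $x\le y$ if $\ell(x,y)\ge0$, and $x\ll y$ if $\ell(x,y)>0$. The corresponding futures and pasts are $J^\pm$ and $I^\pm$. An *emerald* is a set $J^+(C_0)\cap J^-(C_1)$ with $C_0,C_1$ compact. We assume:

- $\le$ is a closed partial order, and $\ell_+:=\ell\vee0$ is continuous;
- $\mathrm M$ is *forward*: every non-decreasing sequence with an upper bound converges;
- $\mathfrak m$ is a Radon measure on $\mathrm M$ which is finite on emeralds.

All of these are among the hypotheses of [2, §5.5]. Since $\le$ is closed, emeralds are closed. For two points of an emerald we have $\ell\le\max_{C_0\times C_1}\ell_+<\infty$.

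For $0\ne\beta\le1$ let $u_\beta(z):=z^\beta/\beta$. We extend $u_\beta$ by continuity to $[0,\infty]$, and by $-\infty$ to negative arguments. We fix $0\ne p,q<1$ with $1/p+1/q=1$, so that $(p-1)(q-1)=1$.

### 2.2 Speed of a causal curve

A *curve* is a non-decreasing, left-continuous map $\gamma\colon[0,1]\to\mathrm M$. It may jump. Given a bounded metric $\mathsf d$ for $\mathrm M$, the space of curves carries the separable metric

$$\mathsf d(\gamma_0,\eta_0)+\int_0^1\mathsf d(\gamma_t,\eta_t)\,\mathrm dt.$$

For $\chi\in C_b(\mathrm M)$ and $t>0$ we have $\chi(\gamma_t)=\lim_n n\int_{t-1/n}^t\chi(\gamma_s)\,\mathrm ds$. Hence $\mathsf e_t(\gamma):=\gamma_t$ is jointly Borel in $(\gamma,t)$. Conversely, a curve-valued map is measurable if all its evaluations are, by left-continuity and Fubini's theorem.

A *plan* is a finite Borel measure $\boldsymbol\pi$ on curves. A *test plan* is a plan of mass one such that $(\mathsf e_t)_*\boldsymbol\pi\le C\mathfrak m$ for some $C$ and all $t\in[0,1]$.

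**Lemma 2.1 (Causal speed).** *Up to null sets, $|\dot\gamma_t|:=\liminf_n n\,\ell(\gamma_{t-1/n},\gamma_t)$ is the largest non-negative measurable function satisfying*

$$\int_a^b|\dot\gamma_t|\,\mathrm dt\le\ell(\gamma_a,\gamma_b)\qquad\text{for all }a<b.$$

*Proof.* The quantity $n\int_{a+1/n}^b\ell(\gamma_{t-1/n},\gamma_t)\,\mathrm dt$ is an average of sums of $\ell$ over consecutive subintervals of $[a,b]$. Each sum is at most $\ell(\gamma_a,\gamma_b)$, so Fatou's lemma gives the inequality. Any other function satisfying it is at most $|\dot\gamma|$ at its Lebesgue points. ∎

Thus $|\dot\gamma|$ is the speed used in [2].

### 2.3 Lifting geodesics that end at a point

A coupling is *causal* if it is concentrated on $\{\ell\ge0\}$. For probability measures we write $\mu\preceq\nu$ if they admit a causal coupling. In that case $\ell_q(\mu,\nu)$ is defined by

$$u_q(\ell_q(\mu,\nu))=\sup\int u_q\circ\ell\,\mathrm d\pi,$$

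where the supremum runs over causal couplings. An *$\ell_q$-geodesic from $\mu$ to $\nu$* is a narrowly left-continuous family $(\mu_t)_{t\in[0,1]}$ with

$$\mu\preceq\mu_s\preceq\mu_t\preceq\nu,\qquad \ell_q(\mu_s,\mu_t)=(t-s)\,\ell_q(\mu,\nu)\qquad(s\le t).$$

As in [2], it need not attain its endpoints.

**Lemma 2.2 (Lifting).** *Let $o\in\mathrm M$ and $r:=\ell(\cdot,o)$. Let $\mu$ be a probability measure on an emerald with $\log r\in L^\infty(\mu)$, and let $(\mu_t)$ be an $\ell_q$-geodesic from $\mu$ to $\delta_o$. Then there is a plan $\boldsymbol\pi$ with $(\mathsf e_0)_*\boldsymbol\pi=\mu$ and $(\mathsf e_t)_*\boldsymbol\pi=\mu_t$ for $t>0$, such that $\boldsymbol\pi$-a.e. $\gamma$ satisfies*

$$r(\gamma_t)=(1-t)\,r(\gamma_0),\qquad|\dot\gamma_t|\ge r(\gamma_0)\qquad(0<t\le1).\tag{2.1}$$

*Proof.* All the $\mu_t$ are concentrated on one emerald. There $u_q\circ\ell$ is upper semicontinuous and bounded above, so optimal couplings exist.

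Fix $n$. Glue a causal coupling of $(\mu,\mu_0)$ to optimal couplings of the consecutive measures $\mu_{j/2^n}$. This gives random points $x\le x_0\le x_{1/2^n}\le\dots\le x_1\le o$. With $L_j:=2^n\ell(x_{(j-1)/2^n},x_{j/2^n})$ we have

$$u_q(r(x))\ge u_q\Big(2^{-n}\sum_jL_j\Big)\ge2^{-n}\sum_ju_q(L_j).$$

Both ends have the finite expectation $u_q(\ell_q(\mu,\delta_o))$. As $u_q$ is strictly increasing and strictly concave, $L_j=r(x)$ almost surely. Hence

$$x\le x_s\le x_t\le o,\qquad\ell(x_s,x_t)\ge(t-s)\,r(x)\tag{2.2}$$

for all $s\le t$ in $2^{-n}\mathbf Z\cap[0,1]$.

Add independent points $x_t$ with law $\mu_t$ at the remaining dyadic times. The resulting laws, indexed by $n$, live on a countable power of $\mathrm M$ and have the same one-point marginals. They are therefore tight. Condition (2.2) is closed, so under any narrow limit point it holds almost surely for all dyadic $s\le t$.

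Put $\gamma_0:=x$, and for $t>0$ put $\gamma_t:=\lim_{s\uparrow t}x_s$ along dyadic $s$. The limit exists because $\mathrm M$ is forward and any two sequences increasing to $t$ can be merged into one. Then $\gamma$ is a curve, and for $t>0$ the law of $\gamma_t$ is $\mu_t$ by left-continuity of $(\mu_t)$.

Property (2.2) passes to $\gamma$ and gives the bound on the speed. It also gives $\ell(x,\gamma_t)\ge t\,r(x)$ and $r(\gamma_t)\ge(1-t)\,r(x)$. Both are equalities, since $\ell(x,\gamma_t)+r(\gamma_t)\le r(x)$. ∎

## 3 Calculus with causal functions

### 3.1 Weak subslopes along arbitrary plans

A function $h\colon\mathrm M\to[-\infty,\infty]$ is *causal* if it is $\mathfrak m$-measurable and non-decreasing for $\le$. For $x\le y$, the increment $h(y)-h(x)$ is read as $+\infty$ if either value is infinite. Likewise, $(h\circ\gamma)'_t$ denotes the a.e. defined classical derivative where $h(\gamma_t)$ is finite, and $+\infty$ elsewhere. We set $0\cdot\infty:=0$.

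A Borel function $G\colon\mathrm M\to[0,\infty]$ is a *weak subslope* of $h$ if

$$\int\big[h(\gamma_1)-h(\gamma_0)\big]\,\mathrm d\boldsymbol\pi\ge\iint_0^1G(\gamma_t)\,|\dot\gamma_t|\,\mathrm dt\,\mathrm d\boldsymbol\pi\qquad\text{for all test plans }\boldsymbol\pi.\tag{3.1}$$

**Proposition 3.1 (Bounded compression is not needed).** *A Borel function $G\ge0$ is a weak subslope of the causal function $h$ if and only if the following holds. For every plan $\boldsymbol\pi$ there is an $\mathfrak m$-null Borel set $Z$ such that $\boldsymbol\pi$-a.e. $\gamma$ satisfies*

$$(h\circ\gamma)'_t\ge G(\gamma_t)\,|\dot\gamma_t|\qquad\text{for a.e. }t\text{ with }\gamma_t\notin Z.\tag{3.2}$$

*Proof.* Almost every curve of a test plan spends zero time in $Z$. So integrating (3.2) gives (3.1).

Conversely, let $G$ be a weak subslope and $\boldsymbol\pi$ a plan. Put $\bar\mu:=\int_0^1(\mathsf e_t)_*\boldsymbol\pi\,\mathrm dt$. The Lebesgue decomposition of $\bar\mu$ provides an $\mathfrak m$-null Borel set $Z$ and Borel sets $Y_j\uparrow\mathrm M\setminus Z$ with $\bar\mu|_{Y_j}\le j\mathfrak m$. Fix $j$ and rationals $0\le a<b\le1$.

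**Step 1: cutting out the times spent outside $Y_j$.** Let $T_\gamma:=\{t\in[a,b]:\gamma_t\in Y_j\}$ and $\lambda_\gamma:=\mathscr L^1(T_\gamma)$. Define

$$\sigma_\gamma(s):=\min\{t\ge a:\mathscr L^1(T_\gamma\cap[a,t])\ge s\},\qquad 0\le s\le\lambda_\gamma.$$

This map is Borel in $(\gamma,s)$, and non-decreasing and left-continuous in $s$. It pushes Lebesgue measure on $[0,\lambda_\gamma]$ to Lebesgue measure on $T_\gamma$. Hence $\hat\gamma:=\gamma\circ\sigma_\gamma$ is non-decreasing and left-continuous. By Lemma 2.1,

$$\ell(\hat\gamma_s,\hat\gamma_{s'})\ge\int_{\sigma_\gamma(s)}^{\sigma_\gamma(s')}|\dot\gamma|\,\mathrm d\mathscr L^1\ge\int_s^{s'}|\dot\gamma|\circ\sigma_\gamma\,\mathrm d\mathscr L^1\qquad(s<s').\tag{3.3}$$

**Step 2: starting at a random time.** For rational $\kappa>0$, equip $\Omega:=\{(\gamma,s):0<s<\lambda_\gamma-\kappa\}$ with the measure $\boldsymbol\pi\otimes\mathscr L^1$. To $(\gamma,s)\in\Omega$ associate the curve $\eta_v:=\hat\gamma_{s+\kappa v}$, $v\in[0,1]$. For every $v$ and every Borel set $Y$,

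$$(\boldsymbol\pi\otimes\mathscr L^1)\{\eta_v\in Y\}\le\iint_{T_\gamma}1_Y(\gamma_t)\,\mathrm dt\,\mathrm d\boldsymbol\pi\le\bar\mu(Y\cap Y_j)\le j\,\mathfrak m(Y).$$

So the law of $\eta$, conditioned on any subset of $\Omega$ of positive measure, is a test plan. It follows that

$$h(\eta_1)-h(\eta_0)\ge\int_0^1G(\eta_v)\,|\dot\eta_v|\,\mathrm dv\qquad\text{a.e. on }\Omega.$$

Indeed, otherwise we could condition on a set where this fails and the left side is bounded, contradicting (3.1). By (3.3) and the maximality in Lemma 2.1, we get

$$h(\gamma_b)-h(\gamma_a)\ge\int_s^{s+\kappa}\big(G(\gamma)\,|\dot\gamma|\big)\circ\sigma_\gamma\,\mathrm d\mathscr L^1\qquad\text{for a.e. }(\gamma,s)\in\Omega.$$

**Step 3: conclusion.** For $\boldsymbol\pi$-a.e. $\gamma$ and every rational $\kappa\in(0,\lambda_\gamma)$, the last inequality holds for some $s\in(0,\lambda_\gamma-\kappa)$. Letting $\kappa\uparrow\lambda_\gamma$ and then $j\to\infty$ yields

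$$h(\gamma_b)-h(\gamma_a)\ge\int_a^b(1_{\mathrm M\setminus Z}\,G)(\gamma_t)\,|\dot\gamma_t|\,\mathrm dt.$$

For $\boldsymbol\pi$-a.e. $\gamma$ this holds for all rationals $a<b$ at once. Lebesgue's differentiation theorem gives (3.2). ∎

Property (3.2) is stable under countable suprema of functions $G$. Therefore the $\mathfrak m$-essential supremum of all weak subslopes of $h$ is itself one. It is the *maximal weak subslope* $|\mathrm dh|$.

**Corollary 3.2 (Concavity and locality).** *Let $h_1,h_2$ be causal. The following hold $\mathfrak m$-a.e.*

1. *$|\mathrm dh_1|=\infty$ where $h_1$ is infinite.*
2. *$|\mathrm d(ah_1+bh_2)|\ge a|\mathrm dh_1|+b|\mathrm dh_2|$ for $a,b>0$, provided the sum is nowhere of the form $\infty-\infty$.*
3. *$|\mathrm dh_1|=|\mathrm dh_2|$ on $\{h_1=h_2\}$.*

*Proof.* The first two claims are immediate from (3.2). Two monotone functions of one variable have the same derivative at almost every point where they agree. So $1_{\{h_1=h_2\}}|\mathrm dh_1|$ satisfies (3.2) for $h_2$, and the third claim follows by symmetry. ∎

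**Lemma 3.3 (A lower bound for subslopes).** *Let $0\ne\beta\le1$, let $f$ be causal, and let $L\colon X\to[0,\infty)$ be measurable on a measurable set $X\subset\mathrm M$. Suppose*

$$f(x)-f(z)\ge\ell(z,x)\,\big(L(x)+\ell(z,x)\big)^{\beta-1}\qquad\text{for }x\in X,\ z\ll x.\tag{3.4}$$

*Then $|\mathrm df|\ge L^{\beta-1}$ a.e. on $X$.*

*Proof.* Let $\gamma$ be a curve. Take $t$ such that $\gamma_t\in X$, $|\dot\gamma_t|>0$, and $(f\circ\gamma)'_t$ exists. The numbers $\ell(\gamma_{t-1/n},\gamma_t)$ are eventually positive. They tend to $0$, because $\gamma$ is left-continuous and $\ell_+$ is continuous. Apply (3.4) with $x=\gamma_t$ and $z=\gamma_{t-1/n}$, multiply by $n$, and let $n\to\infty$. This gives (3.2) for $G=1_XL^{\beta-1}$. ∎

By the reverse triangle inequality and the concavity of $u_\beta$, the function $-u_\beta(\ell(\cdot,o))$ satisfies (3.4) on $J^-(o)$ with $L=\ell(\cdot,o)$.

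### 3.2 Vertical derivatives

Let $f$ be causal and let $\varphi$ be bounded and measurable. We write $\varphi\in\mathrm{Pert}(f)$ if $f+\bar\varepsilon\varphi$ is causal for some $\bar\varepsilon>0$. For $0<\varepsilon<\bar\varepsilon$, the function $f+\varepsilon\varphi$ is a convex combination of $f$ and $f+\bar\varepsilon\varphi$. So it is causal, and

$$|\mathrm d(f+\varepsilon\varphi)|\ge(1-\varepsilon/\bar\varepsilon)\,|\mathrm df|.\tag{3.5}$$

Following [2], put

$$Q_\varepsilon:=\frac{u_p(|\mathrm d(f+\varepsilon\varphi)|)-u_p(|\mathrm df|)}{\varepsilon},\qquad
\mathrm d^+\varphi(\nabla f)\,|\mathrm df|^{p-2}:=\begin{cases}\lim_{\varepsilon\downarrow0}Q_\varepsilon&\text{if }|\mathrm df|<\infty,\\0&\text{otherwise.}\end{cases}$$

We use this only where $|\mathrm df|>0$. There the limit exists a.e., since $Q_\varepsilon$ is monotone in $\varepsilon$ by Corollary 3.2 and the concavity of $u_p$.

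**Lemma 3.4 (From energies to derivatives).** *Let $\varphi\in\mathrm{Pert}(f)$ be bounded and non-negative, and put $S:=\{\varphi>0\}$. Suppose $|\mathrm df|^p\in L^1(S)$, and $|\mathrm df|>0$ a.e. on a measurable set $X\supset S$. If $\int_SQ_\varepsilon\,\mathrm d\mathfrak m\le\Lambda$ for all small $\varepsilon>0$, then*

$$\int_X\mathrm d^+\varphi(\nabla f)\,|\mathrm df|^{p-2}\,\mathrm d\mathfrak m\le\Lambda.$$

*Proof.* The integrand vanishes a.e. on $X\setminus S$ by locality. The set $S\cap\{|\mathrm df|=\infty\}$ is null if $p>0$, and $Q_\varepsilon=0$ on it if $p<0$. By (3.5), $Q_\varepsilon\ge-C|\mathrm df|^p$ on $S$ for $\varepsilon\le\bar\varepsilon/2$. Fatou's lemma concludes. ∎

## 4 Comparison under timelike measure contraction

### 4.1 The curvature condition

Fix $K\in\mathbf R$ and $N>1$. Let $\mathfrak s$ solve $\mathfrak s''+\frac K{N-1}\mathfrak s=0$ with $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$. For $t\in(0,1]$ and $K\theta^2<(N-1)\pi^2$, put

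$$\tau^{(t)}(\theta):=t^{1/N}\Big(\frac{\mathfrak s(t\theta)}{\mathfrak s(\theta)}\Big)^{1-1/N},\qquad\tilde\tau(\theta):=\frac1N+\frac{N-1}N\,\frac{\theta\,\mathfrak s'(\theta)}{\mathfrak s(\theta)},$$

with the limiting values at $\theta=0$. For the remaining $\theta\ge0$, put $\tau^{(t)}(\theta):=+\infty$ and $\tilde\tau(\theta):=-\infty$. These are the coefficients $\tau^{(t)}_{K,N}$ and $\tilde\tau_{K,N}$ of [2].

The function $\tilde\tau\colon[0,\infty)\to[-\infty,\infty)$ is continuous, and

$$\frac{1-\tau^{(1-t)}(\theta)}t\longrightarrow\tilde\tau(\theta)\qquad\text{as }t\downarrow0.\tag{4.1}$$

These quotients are bounded above when $t\le1/2$ and $\theta$ is bounded. For $K\ge0$ this follows from $\tau^{(s)}\ge s$, and for $K<0$ from smoothness in $(t,\theta)$.

**Definition 4.1 (Timelike measure contraction).** We say that $\mathsf{TMCP}_+(K,N)$ holds if the following is true. Let $o\in\operatorname{spt}\mathfrak m$. Let $\mu=\rho\,\mathfrak m$ be a probability measure on an emerald, with $\rho$ bounded and $\log\ell(\cdot,o)\in L^\infty(\mu)$. Then there is an $\ell_q$-geodesic from $\mu$ to $\delta_o$ whose Lebesgue decomposition $\mu_t=\rho_t\mathfrak m+\mu_t^\perp$ satisfies

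$$\int\rho_t^{1-1/N}\,\mathrm d\mathfrak m\ge\int\tau^{(1-t)}(\ell(\cdot,o))\,\rho^{1-1/N}\,\mathrm d\mathfrak m\qquad(0<t<1).\tag{4.2}$$

This is the Rényi half of the condition $\mathsf{TMCP}^h_+(K,N)$ of [2], restricted to bounded densities. We assume it from now on.

### 4.2 Powers of the Lorentz distance

Let $0\ne\beta\le1$. A *$\beta$-potential* with pole $o\in\operatorname{spt}\mathfrak m$ and constant $c\in\mathbf R$ is the causal function

$$f:=c-u_\beta(r)\ \text{ on }I^-(o),\qquad f:=+\infty\ \text{ elsewhere},\qquad\text{where }r:=\ell(\cdot,o).$$

Put $k:=(\beta-1)(p-1)-1$. The main case is $\beta=q$, for which $k=0$. The Lorentz distance itself corresponds to $\beta=1$ and $k=-1$.

**Proposition 4.2 (Energy comparison).** *Let $f$ be a $\beta$-potential and let $h$ be causal. Suppose that $S:=\{h>f\}$ lies in an emerald, and that $h$ and $r^k$ are bounded above on $S$. Then $|\mathrm df|=r^{\beta-1}$ a.e. on $S$, and*

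$$\int_S\big[u_p(|\mathrm dh|)-u_p(|\mathrm df|)\big]\,\mathrm d\mathfrak m\le\int_S\big(N\tilde\tau(r)+k\big)\,r^k\,(h-f)\,\mathrm d\mathfrak m.\tag{4.3}$$

*Both integrands have integrable positive part.*

*Proof.* We may assume $\mathfrak m(S)>0$. Choose a compact set $C_0$ with $S\subset E:=J^+(C_0)\cap I^-(o)$. Then $\mathfrak m(E)<\infty$ and $r$ is bounded on $E$. So $f$ is bounded below on $S$, and it is bounded above there because $f<h$. Hence $h-f$ and $r^\beta=\beta(c-f)$ are bounded on $S$.

Steps 1–4 show that every weak subslope $G$ of $h$ satisfies

$$\int_Sr^{k+1}\big(G-r^{\beta-1}\big)\,\mathrm d\mathfrak m\le\int_S\big(N\tilde\tau(r)+k\big)\,r^k\,(h-f)\,\mathrm d\mathfrak m.\tag{4.4}$$

By monotone convergence we may assume that $G$ is bounded. On $E$ define the bounded functions

$$\varphi:=r^k(h-f)_+,\qquad\xi:=1_S\,r^k\,(rG-r^\beta)-k\varphi.$$

Then (4.4) reads $\int_E\xi\,\mathrm d\mathfrak m\le N\int_E\tilde\tau(r)\,\varphi\,\mathrm d\mathfrak m$.

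**Step 1: the plan.** Let $A_\delta:=E\cap\{r\ge\delta\}$ and $V(\delta):=\mathfrak m(A_\delta)$. The function $V$ is bounded and non-increasing. Fix $\delta>0$ at which it is positive and differentiable. On $E$ put

$$\psi:=\varphi+\delta,\qquad\rho:=\psi^{N/(N-1)},\qquad w:=\psi^{-1/(N-1)}=\psi/\rho.$$

Let $\mu:=\rho\,\mathfrak m|_{A_\delta}$. Apply Definition 4.1 and Lemma 2.2 to the normalization of $\mu$, and scale back. We obtain a plan $\boldsymbol\pi$ which starts from $\mu$ and satisfies (2.1). For $0<t<1$, its marginal $\mu_t=\rho_t\mathfrak m+\mu_t^\perp$ is concentrated on $A_{(1-t)\delta}$, and

$$\int\rho_t^{1-1/N}\,\mathrm d\mathfrak m\ge\int_{A_\delta}\tau^{(1-t)}(r)\,\psi\,\mathrm d\mathfrak m.\tag{4.5}$$

Redefine $G$ to be $0$ on the null set given by Proposition 3.1 for $\boldsymbol\pi$. This does not affect (4.4). Now (3.2) holds at a.e. time along $\boldsymbol\pi$-a.e. curve.

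**Step 2: differentiating along one curve.** Fix such a curve $\gamma$ and $t<1$. By (2.1), the functions $r\circ\gamma$ and $f\circ\gamma$ are smooth on $[0,t]$, with

$$(1-s)(r\circ\gamma)'_s=-r(\gamma_s),\qquad(1-s)(f\circ\gamma)'_s=r(\gamma_s)^\beta.$$

By (2.1) and (3.2), also $(1-s)(h\circ\gamma)'_s\ge(rG)(\gamma_s)$ for a.e. $s$.

The function $(h-f)_+\circ\gamma=(h\vee f)\circ\gamma-f\circ\gamma$ is a non-decreasing function minus a smooth one. So its difference quotients on $[0,t]$ are bounded below. The same then holds for $\varphi\circ\gamma$, and for $-w\circ\gamma$, since $-w$ is an increasing Lipschitz function of $\varphi$. Such functions become monotone after adding a linear function. They are therefore a.e. differentiable, and their increments dominate the integrals of their derivatives.

Let $s\in(0,t)$ be a point of differentiability of $\varphi\circ\gamma$. If $\gamma_s\notin S$, then $s$ is a minimum point and the derivative is $0$. If $\gamma_s\in S$, then $\varphi\circ\gamma=(r^k(h-f))\circ\gamma$ near $s$, and the product rule applies. In both cases we get $(1-s)(\varphi\circ\gamma)'_s\ge\xi(\gamma_s)$ for a.e. $s$. Since $-(N-1)(w\circ\gamma)'=(\varphi\circ\gamma)'/\rho(\gamma)$, it follows that

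$$(N-1)\big[w(\gamma_0)-w(\gamma_t)\big]\ge\int_0^t\frac\xi\rho(\gamma_s)\,\frac{\mathrm ds}{1-s}.$$

Choose bounded Borel functions $\zeta\le\xi/\rho$ and $0\le\tilde w\le w$ on $E$, with $\zeta=\xi/\rho$ and $\tilde w=w$ a.e. The inequality persists with $\zeta$ in place of $\xi/\rho$ and $\tilde w(\gamma_t)$ in place of $w(\gamma_t)$. Integrate it against $\boldsymbol\pi$ and use $\int\tilde w\,\mathrm d\mu_t\ge\int w\rho_t\,\mathrm d\mathfrak m$. This gives

$$\int_0^t\!\!\int\zeta\,\mathrm d\mu_s\,\frac{\mathrm ds}{1-s}\le(N-1)\Big[\int_{A_\delta}\psi\,\mathrm d\mathfrak m-\int w\rho_t\,\mathrm d\mathfrak m\Big].\tag{4.6}$$

**Step 3: the entropy inequality with its remainder.** The function

$$B(z):=(N-1)z+1-Nz^{1-1/N}$$

is strictly convex on $[0,\infty)$, with minimum $B(1)=0$. We have the identity

$$\psi\,B(\rho_t/\rho)=(N-1)\,w\rho_t+\psi-N\rho_t^{1-1/N}.$$

Integrate it over $A_{(1-t)\delta}$, use (4.5), and add (4.6). The result is

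$$\begin{aligned}\delta\int_{A_\delta}B(\rho_t/\rho)\,\mathrm d\mathfrak m&+\int_0^t\!\!\int\zeta\,\mathrm d\mu_s\,\frac{\mathrm ds}{1-s}\\&\le N\int_{A_\delta}\big(1-\tau^{(1-t)}(r)\big)\psi\,\mathrm d\mathfrak m+\|\psi\|_\infty\big[V((1-t)\delta)-V(\delta)\big].\end{aligned}\tag{4.7}$$

**Step 4: passing to the limit.** For small $t$, the right side of (4.7) is at most $Ct$, and the second term on the left is at least $-Ct$. Hence $\int_{A_\delta}B(\rho_t/\rho)\,\mathrm d\mathfrak m\to0$, so $\rho_t\to\rho$ in measure on $A_\delta$. As $\mu_t$ and $\mu$ have the same mass,

$$\|\mu_t-\mu\|_{\mathrm{TV}}\le2\int_{A_\delta}(\rho-\rho_t)_+\,\mathrm d\mathfrak m\longrightarrow0.$$

In particular $\int\zeta\,\mathrm d\mu_s\to\int\zeta\,\mathrm d\mu=\int_{A_\delta}\xi\,\mathrm d\mathfrak m$ as $s\downarrow0$.

Now drop the first term of (4.7), divide by $t$, and let $t\downarrow0$. By (4.1) and the reverse Fatou lemma,

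$$\int_{A_\delta}\xi\,\mathrm d\mathfrak m\le N\int_{A_\delta}\tilde\tau(r)\,(\varphi+\delta)\,\mathrm d\mathfrak m+\big(\|\varphi\|_\infty+\delta\big)\,\delta\,|V'(\delta)|.$$

Near $0$, the function $V'$ is integrable and $1/\delta$ is not. So $\delta|V'(\delta)|\to0$ along some admissible sequence $\delta\downarrow0$. Since $\tilde\tau(r)$ is bounded above on $E$, passing to the limit along this sequence proves (4.4).

**Step 5: conclusion.** For $0<\varepsilon<1$, apply (4.4) to $(1-\varepsilon)f+\varepsilon(h\vee f)$ in place of $h$. This function gives the same set $S$ and has the weak subslope $(1-\varepsilon)|\mathrm df|$. Letting $\varepsilon\downarrow0$ yields

$$\int_Sr^{k+1}\big(|\mathrm df|-r^{\beta-1}\big)\,\mathrm d\mathfrak m\le0.$$

The integrand is non-negative by Lemma 3.3, so $|\mathrm df|=r^{\beta-1}$ a.e. on $S$. Since $u_p'(r^{\beta-1})=r^{k+1}$, concavity gives

$$u_p(|\mathrm dh|)-u_p(|\mathrm df|)\le r^{k+1}\big(|\mathrm dh|-r^{\beta-1}\big)\qquad\text{a.e. on }S.$$

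The right side is bounded below. By (4.4) with $G=|\mathrm dh|$ it is integrable, and (4.3) follows. ∎

**Theorem 4.3 (Comparison for powers of the Lorentz distance).** *Assume §2.1 and $\mathsf{TMCP}_+(K,N)$. Let $o\in\operatorname{spt}\mathfrak m$, $r:=\ell(\cdot,o)$, $0\ne\beta\le1$ and $f:=-u_\beta(r)$. Let $\varphi\in\mathrm{Pert}(f)$ be non-negative, bounded, and supported in an emerald contained in $I^-(o)$. Then*

$$\int\mathrm d^+\varphi(\nabla f)\,|\mathrm df|^{p-2}\,\mathrm d\mathfrak m\le\int\big(N\tilde\tau(r)+k\big)\,r^k\,\varphi\,\mathrm d\mathfrak m.$$

*In particular, the right side equals*

$$N\int\tilde\tau(r)\,\varphi\,\mathrm d\mathfrak m\quad\text{for }f=-u_q(r),\qquad\int\frac{N\tilde\tau(r)-1}r\,\varphi\,\mathrm d\mathfrak m\quad\text{for }f=-r.$$

*Proof.* Let $E=J^+(C_0)\cap J^-(C_1)$ be the emerald. Each point of $E$ precedes a point of the compact set $E\cap C_1\subset I^-(o)$. So $r$ is bounded away from $0$ on $E$, and it is also bounded above.

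On $I^-(o)$ the function $f$ agrees with a $\beta$-potential, so their maximal weak subslopes agree there. Apply Proposition 4.2 to this potential and $h=f+\varepsilon\varphi$, for which $S=\{\varphi>0\}$. It shows that $|\mathrm df|^p$ is bounded on $S$, and that $\int_SQ_\varepsilon\,\mathrm d\mathfrak m$ is at most the asserted right side.

Finally, $|\mathrm df|>0$ a.e.: on $J^-(o)$ by Lemma 3.3, and elsewhere because $f=+\infty$. Lemma 3.4 with $X=\mathrm M$ concludes. ∎

### 4.3 Kantorovich potentials

Let $f_1,\dots,f_n$ be $q$-potentials with poles $o_i$. Put $r_i:=\ell(\cdot,o_i)$ and $F:=\min_if_i$. On $\{F<\infty\}$ define $R(x):=r_i(x)$, where $i$ is the first index with $f_i(x)=F(x)$.

**Proposition 4.4 (Energy comparison for finite minima).** *Let $h$ be causal. Suppose that $S:=\{h>F\}$ lies in an emerald and that $h$ is bounded above on $S$. Then*

$$\int_S\big[u_p(|\mathrm dh|)-u_p(R^{q-1})\big]\,\mathrm d\mathfrak m\le N\int_S\tilde\tau(R)\,(h-F)\,\mathrm d\mathfrak m.$$

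*Proof.* By locality we may replace $h$ by $h\vee F$. Proposition 4.2 gives $|\mathrm df_i|=r_i^{q-1}$ a.e. on $\{h>f_i\}$. Hence $|\mathrm dF|=R^{q-1}$ a.e. on $S$.

For $0<s<1$ define

$$g_1:=(1-s)F+sh,\qquad g_{i+1}:=g_i\wedge f_i,\qquad S_i:=\{g_i>f_i\}.$$

Then $g_{n+1}=F$ and $\bigcup_iS_i=S$. By locality, $|\mathrm dg_{i+1}|$ equals $r_i^{q-1}$ a.e. on $S_i$, and equals $|\mathrm dg_i|$ a.e. outside $S_i$. Proposition 4.2, applied to $f_i$ and $g_i$, gives

$$\int_{S_i}\big[u_p(|\mathrm dg_i|)-u_p(|\mathrm dg_{i+1}|)\big]\,\mathrm d\mathfrak m\le N\int_{S_i}\tilde\tau(r_i)\,(g_i-g_{i+1})\,\mathrm d\mathfrak m.$$

Sum over $i$. On $S$ the left integrands telescope to $u_p(|\mathrm dg_1|)-u_p(|\mathrm dF|)$. By concavity this is at least $s\,[u_p(|\mathrm dh|)-u_p(|\mathrm dF|)]$. Therefore

$$\int_S\big[u_p(|\mathrm dh|)-u_p(R^{q-1})\big]\,\mathrm d\mathfrak m\le N\int_S\sum_i1_{S_i}\,\tilde\tau(r_i)\,\frac{g_i-g_{i+1}}s\,\mathrm d\mathfrak m.$$

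The weights $(g_i-g_{i+1})/s$ are non-negative and add up to $h-F$. So the right integrand is bounded above, uniformly in $s$.

Fix $x\in S$. For small $s$, the value $g_1(x)$ lies below every $f_i(x)$ that exceeds $F(x)$. The whole weight then falls on the first minimizing index, and the integrand at $x$ equals $\tilde\tau(R)(h-F)$. The reverse Fatou lemma as $s\downarrow0$ concludes. ∎

**Theorem 4.5 (Comparison for Kantorovich potentials).** *Assume §2.1 and $\mathsf{TMCP}_+(K,N)$. Let $f$ be causal, and let $\varphi\in\mathrm{Pert}(f)$ be non-negative, bounded and supported in an emerald $E$. Suppose $f$ is bounded on $\operatorname{spt}\varphi$. Suppose also that for some $\ell_0>0$ and a.e. $x\in\operatorname{spt}\varphi$ there is $y\in E\cap\operatorname{spt}\mathfrak m$ with*

$$\ell(x,y)\ge\ell_0,\qquad f(z)+u_q(\ell(z,y))\le f(x)+u_q(\ell(x,y))\quad\text{for all }z\ll y.\tag{4.8}$$

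*Then*

$$\int_{\operatorname{spt}\varphi}\mathrm d^+\varphi(\nabla f)\,|\mathrm df|^{p-2}\,\mathrm d\mathfrak m\le N\int\tilde\tau\big(|\mathrm df|^{p-1}\big)\,\varphi\,\mathrm d\mathfrak m.$$

*Proof.* Let $S:=\{\varphi>0\}$ and $D:=\sup_{E\times E}\ell$. Let $X$ be the set of $x\in\operatorname{spt}\varphi$ that admit a point $y$ as in (4.8).

**Step 1: approximation by finite minima.** For a pair $(x,y)$ as in (4.8), the number $c(y):=f(x)+u_q(\ell(x,y))$ is the maximum of $f+u_q(\ell(\cdot,y))$ on $I^-(y)$. So it depends only on $y$. These numbers are bounded, since $\ell(x,y)\in[\ell_0,D]$.

Choose a sequence $(o_i,c_i)$ which is dense in the set of all pairs $(y,c(y))\in\mathrm M\times\mathbf R$. Let $f_i$ be the $q$-potential with pole $o_i$ and constant $c_i$. Then $f_i\ge f$ everywhere, and $\inf_if_i=f$ on $X$ by continuity of $\ell_+$.

Let $F_n$ and $R_n$ be associated with $f_1,\dots,f_n$ as above. Take $x\in X$, $z\ll x$, and $n$ large. If $i$ is the first minimizing index at $x$, then

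$$F_n(x)-f(z)\ge f_i(x)-f_i(z)\ge\ell(z,x)\,\big(R_n(x)+\ell(z,x)\big)^{q-1}.$$

So $f$ satisfies (3.4) with $\beta=q$ and $L=\liminf_nR_n$. Lemma 3.3 gives

$$|\mathrm df|\ge\limsup_nR_n^{q-1}\ge D^{q-1}>0\qquad\text{a.e. on }\operatorname{spt}\varphi.\tag{4.9}$$

**Step 2: convergence of the subslopes.** Let $f+\bar\varepsilon\varphi$ be causal. Put $v_n:=u_p(R_n^{q-1})=R_n^q/p$ on $\{F_n<f+\bar\varepsilon\varphi\}$, and $v_n:=0$ elsewhere. The $v_n$ are uniformly bounded, because $R_n^q=q(c_i-F_n)$ for the first minimizing index $i$.

Fix $0<\varepsilon<\bar\varepsilon$ and put $h:=f+\varepsilon\varphi$. The sets $S_n:=\{h>F_n\}$ increase to $S$, up to a null set. Proposition 4.4 gives

$$\int_{S_n}\big[u_p(|\mathrm dh|)-v_n\big]\,\mathrm d\mathfrak m\le N\int_{S_n}\tilde\tau(R_n)\,(h-F_n)\,\mathrm d\mathfrak m\le C\varepsilon,\tag{4.10}$$

with $C$ independent of $n$ and $\varepsilon$. By (3.5) we have $u_p(|\mathrm dh|)\ge(1-\varepsilon/\bar\varepsilon)^p\,u_p(|\mathrm df|)$, which is bounded below on $S$ by (4.9). Letting $n\to\infty$ and then $\varepsilon\downarrow0$ in (4.10), we find

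$$\int_Su_p(|\mathrm df|)\,\mathrm d\mathfrak m\le\liminf_n\int_Sv_n\,\mathrm d\mathfrak m<\infty.$$

In particular $|\mathrm df|^p\in L^1(S)$.

On the other hand, (4.9) gives $\limsup_nv_n\le u_p(|\mathrm df|)$ a.e. on $S$. By dominated convergence, $(v_n-u_p(|\mathrm df|))_+\to0$ in $L^1(S)$. Together with the last display, this shows $v_n\to u_p(|\mathrm df|)$ in $L^1(S)$. Along a subsequence, therefore, $R_n\to|\mathrm df|^{p-1}$ a.e. on $S$.

**Step 3: conclusion.** Keep $\varepsilon$ fixed and let $n\to\infty$ along this subsequence in the first inequality of (4.10). The reverse Fatou lemma applies on the right, and we obtain

$$\int_SQ_\varepsilon\,\mathrm d\mathfrak m\le N\int_S\tilde\tau\big(|\mathrm df|^{p-1}\big)\,\varphi\,\mathrm d\mathfrak m.$$

By (4.9), Lemma 3.4 applies on $\operatorname{spt}\varphi$ and finishes the proof. ∎

**Remark 4.6 (Relation to the statement in [2]).** In [2, Theorem 5.28], the function $f$ is $c_q$-concave for the cost $c_q=u_q\circ\ell$, and hence non-decreasing. It is measurable because $f+\bar\varepsilon\varphi$ and $\varphi$ are. Hypothesis (ii) there provides $y=\bar F(x)\in E$ in the $c_q$-superdifferential of $f$ at $x$, with $\ell(x,y)$ bounded away from $0$. This gives (4.8). The Borel measurability of $\bar F$ and $f^{c_q}$ and the integrability of $|\mathrm df|^p$, also assumed there, are not needed.

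We have made two conventions explicit. First, the left integral is taken over $\operatorname{spt}\varphi$. Outside this set the two subslopes in $Q_\varepsilon$ coincide. So the integrand vanishes there, except for the form $\infty-\infty$ that arises where $|\mathrm df|=0$ and $p<0$.

Second, the points $y$ lie in $\operatorname{spt}\mathfrak m$. The proof in [2] uses this when it applies the curvature condition to Dirac masses approximating the target, and it cannot be omitted. To see this, take $\mathrm M=\mathbf R$ with $\ell(x,y)=y-x$ for $x\le y$, and let $\mathfrak m$ be Lebesgue measure on $(-\infty,0]$. Linear interpolation shows that $\mathsf{TMCP}^h_+(0,N)$ holds. For $f=-u_q(\ell(\cdot,1))$ and $0\le\varphi\in C_c^\infty((-\infty,1))$, the left side of the comparison inequality is

$$\int_{-\infty}^0(1-x)\,\varphi'(x)\,\mathrm dx=\varphi(0)+\int\varphi\,\mathrm d\mathfrak m.$$

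This exceeds $N\int\varphi\,\mathrm d\mathfrak m$ when $\varphi$ is a narrow bump at $0$. ■
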